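\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\vp}{\varphi}
\newcommand{\Gad}{G_{2}^{\mathrm{ad}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
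\DeclareMathOperator{\Gr}{Gr}

\title{Mori fibrations over curves in products of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 14J45, 14M17}

\begin{document}

\begin{abstract}
We study extremal contractions from smooth projective varieties onto curves whose general fiber is a power $F^{k}$ of a rational homogeneous space of Picard number one. For $F=\P^{n}$ we classify these contractions and their singular fibers for all $n$ and $k$. We also show that $F\times F$ occurs over $\P^{1}$ if and only if $F$ is a projective space or the adjoint variety of type $G_{2}$. The second case comes from a new construction, which also applies to the quintic del Pezzo threefold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
By a \emph{Mori fibration} we mean an extremal contraction $f\colon X\to C$ from a smooth projective variety onto a curve. Although $\rho(X/C)=1$, the general fiber may have large Picard number because of monodromy. Over $\P^{1}$, such monodromy can only come from singular fibers, and the smoothness of $X$ restricts these severely.

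Fukuoka \cite{Fuk20} showed that sextic del Pezzo fibrations are governed by two kinds of Mori fibrations, with general fibers $(\P^{2})^{2}$ and $(\P^{1})^{3}$. In both, the factors of the general fiber run together on a singular fiber while the total space stays smooth. We ask for which varieties, and for how many factors, this can happen.

\subsection{Known results}
Mori \cite{Mor82} treated the general fiber $(\P^{1})^{2}$. Fujita \cite{Fuj90a} studied the singular fibers when the general fiber is a del Pezzo manifold, which covers $(\P^{2})^{2}$ and $(\P^{1})^{3}$. Mukai \cite{Muk97} described a degeneration $\P^{n,n}$ of $(\P^{n})^{2}$. Fukuoka constructed Mori fibrations with singular fibers $\P^{2,2}$ and $\P^{1,1,1}$ by relative double projections. The classification results among these rest on the theory of polarized varieties of $\Delta$-genus at most one, which does not reach larger products.

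Codogni, Fanelli, Svaldi and Tasin \cite{CFST16} determined the homogeneous spaces that are general fibers of Mori fiber spaces when the base is arbitrary and singularities are allowed. In that setting every $F^{k}$ occurs. Li \cite{Li18} showed that a product structure persists in a smooth family of Fano manifolds.

\subsection{Main results}
Let $F$ be a rational homogeneous space of Picard number one and $f\colon X\to C$ a Mori fibration with general fiber $F^{k}$, where $k\geq 2$. The monodromy permutes the factors transitively. It therefore defines a covering $\vp\colon B\to C$ of degree $k$ by a smooth connected curve, which we call the \emph{associated covering}. We make no assumption on the singular fibers.

\subsubsection{Products of projective spaces}
For a vector bundle $\mc V$ of rank $n+1$ on $B$, we define in Section~2 a Quot scheme $M(\mc V)\to C$ that compactifies the Weil restriction of $\P(\mc V)$. Locally it is a model of Pappas and Rapoport \cite{PR03}.

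\begin{mainthm}\label{mainA}
Every Mori fibration with general fiber $(\P^{n})^{k}$ is isomorphic to $M(\mc V)\to C$ for a vector bundle $\mc V$ of rank $n+1$ on its associated covering.

Conversely, for any covering $\vp\colon B\to C$ and any such $\mc V$, the morphism $M(\mc V)\to C$ is a Mori fibration if and only if every fiber of $\vp$ appears in Table~1. The fibers of $M(\mc V)$ are then as listed there.
\end{mainthm}

\begin{table}[h]
\begin{tabular}{|c|c||c|c|}
\hline
ramification indices & $n$ & fiber & singularities of the first factor\\
\hline\hline
$(1,\ldots,1)$ & any & $(\P^{n})^{k}$ & none\\
\hline
$(2,1,\ldots,1)$ & any & $\P^{n,n}\times(\P^{n})^{k-2}$ & $A_{1}$ along $\Gr(2,n+1)$\\
\hline
$(3,1,\ldots,1)$ & $1$ & $\P^{1,1,1}\times(\P^{1})^{k-3}$ & $A_{2}$ along $\P^{1}$\\
\hline
\end{tabular}
\caption{The fibers of Mori fibrations in $(\P^{n})^{k}$}
\end{table}

In particular all fibers are normal, unlike those of sextic del Pezzo fibrations. By \cite{Wis90}, a Fano manifold of dimension $N$, index $r\geq N/2+1$ and Picard number at least two is $(\P^{r-1})^{2}$. We obtain a relative version.

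\begin{maincor}
A Mori fibration $X\to C$ whose general fiber has index at least $(\dim X+1)/2$ and Picard number at least two is $M(\mc V)$ for a vector bundle $\mc V$ on a double covering of $C$.
\end{maincor}

\subsubsection{Other homogeneous factors}
Let $\Gad\subset\P^{13}$ be the adjoint variety of type $G_{2}$, that is, the Mukai fivefold of genus $10$.

\begin{mainthm}\label{mainC}
Let $f$ be a Mori fibration with general fiber $F^{k}$ as above.
\begin{enumerate}
\item Each fiber of $\vp$ contains at most one ramification point, and its index is at most $3$.
\item If the index $2$ occurs, then $F$ is a projective space or $\Gad$.
\end{enumerate}
\end{mainthm}

\subsubsection{Existence in the exceptional case}

\begin{mainthm}\label{mainD}
Let $F$ be $\Gad$ or the smooth quintic del Pezzo threefold. Every simply branched covering $B\to C$ of degree $k$ is associated to a Mori fibration with general fiber $F^{k}$.
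\end{mainthm}

A connected double covering of $\P^{1}$ is ramified, so the three theorems give the following.

\begin{maincor}
Let $F$ be a rational homogeneous space of Picard number one. Then $F\times F$ is the general fiber of a Mori fibration over $\P^{1}$ if and only if $F$ is a projective space or $\Gad$.
\end{maincor}

\begin{rem}
For $F\neq\P^{n}$ these results fall short of a full classification. We do not decide whether the index $3$ occurs, or whether our singular fiber for $\Gad$ is the only one. Nor do we treat singular fibers over points where $\vp$ is \'etale.
\end{rem}

\subsubsection{Norm divisors}
Our main tool is the divisor $\mc D\subset X$ formed by the conjugates of a hyperplane section of one factor. It meets a limit of lines with multiplicity one, so it is smooth at the point of intersection. Near that point the local parameter of $B$ is a regular function on $\mc D$. We evaluate this function along different factors and compare the results.

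\subsection{Organization of this paper}
Section~2 introduces $M(\mc V)$ and reduces the theorems to a totally ramified covering. Section~3 treats norm divisors. Theorems~\ref{mainA} and \ref{mainC}~(1) are proved in Section~4, Theorem~\ref{mainC}~(2) in Section~5, and Theorem~\ref{mainD} in Section~6.

\subsection{Notation and conventions}
We work over $\C$. We write $\Res$ for Weil restriction and $H$ for the ample generator of $\Pic F$. The fibers of a Mori fibration are irreducible because $\rho(X/C)=1$, and reduced because there is a section \cite{GHS03}. We will use the following results.

\begin{thm}\label{thm-known}
\leavevmode
\begin{enumerate}
\item \textup{(\cite[Chapter~I]{Fuj90b})} An ample line bundle $L$ on an integral projective variety $V$ of dimension $m$ has $h^{0}(L)\leq m+L^{m}$. If equality holds and $L^{m}=1$ (resp. $2$), then $L$ identifies $V$ with $\P^{m}$ (resp. a quadric in $\P^{m+1}$).
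\item \textup{(\cite[Chapter~V]{Ser00})} In a regular scheme, every component of the intersection of integral closed subschemes of codimensions $a$ and $b$ has codimension at most $a+b$.
\item \textup{(\cite[Theorem~4.1]{AW93})} Let $c\colon V\to V'$ be a projective birational morphism from a smooth variety to a normal variety, with fibers of dimension at most $2$. If $K_{V}+2A$ is numerically $c$-trivial for a $c$-ample line bundle $A$, then $V'$ is smooth.
\end{enumerate}
\end{thm}

\section{Preliminaries}

\subsection{The models $M(\mc V)$}

\begin{defi}
Let $\vp\colon B\to C$ be a covering of degree $k$ and $\mc V$ a vector bundle of rank $n+1$ on $B$. We define $M(\mc V)$ as the projective $C$-scheme of $\vp_{\ast}\mc O_{B}$-module quotients $\vp_{\ast}\mc V\to\mc E$ with the following properties: $\mc E$ is locally free of rank $k$ over the base, and $\det(a|\mc E)=\mathrm{Nm}(a)$ as polynomial functions of $a\in\vp_{\ast}\mc O_{B}$.
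\end{defi}

The generic fiber is the Weil restriction of the generic fiber of $\P(\mc V)$. The line bundle $\det\mc E$ is relatively ample and restricts to $\mc O(1,\ldots,1)$.

Over the completion $R=\C[[t]]$ of $C$ at a point, $M(\mc V)$ is a fiber product with one factor for each point of $B$ above it. A point of ramification index $e$ contributes a scheme $M_{e}$. It parametrizes the rank $e$ quotients of $\C[[s]]^{n+1}$, where $s^{e}=t$, on which $s$ has characteristic polynomial $x^{e}-t$. The locus where the first basis vector generates $\mc E$ is an open subset
\begin{equation}\label{eq-cell}
\Res_{\C[[s]]/R}\A^{n}=\A^{ne}_{R}\subset M_{e}.
\end{equation}
We write $\P^{n,n}$ for the special fiber of $M_{2}$, and $\P^{1,1,1}$ for that of $M_{3}$ when $n=1$. By Theorem~\ref{mainA}, this agrees with the notation of \cite{Fuk20}.

\begin{lem}[{cf. \cite[Section~4]{PR03}}]\label{lem-M}
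The scheme $M_{e}$ is normal and flat over $R$, with integral special fiber. It is regular if and only if $e\leq2$ or $(n,e)=(1,3)$.
\end{lem}

\begin{proof}
Let $\mc C$ be the $R$-scheme of $e\times e$ matrices with characteristic polynomial $x^{e}-t$. The frame bundle of $\mc E$ is the open subset of $\mc C\times(\A^{e})^{n+1}$ where the $n+1$ vectors generate the module. The special fiber of $\mc C$ is the nilpotent cone, a normal integral complete intersection. This gives the first assertion. It also shows that the nilpotent matrices which occur are those with at most $n+1$ Jordan blocks.

After eliminating $t$, the scheme $\mc C$ is defined by $\mathrm{tr}\,A^{i}=0$ for $1\leq i\leq e-1$. So it is regular at $A$ exactly when $1,A,\ldots,A^{e-2}$ are linearly independent. For nilpotent $A$, this means that some Jordan block has size at least $e-1$. All partitions of $e$ into at most $n+1$ parts have this property precisely in the stated cases.
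\end{proof}

The last column of Table~1 records the subregular singularities of the nilpotent cones of $\mathfrak{gl}_{2}$ and $\mathfrak{gl}_{3}$.

\subsection{Splitting along the cycles of the monodromy}
Let $f\colon X\to C$ have general fiber $F^{k}$. Its generic fiber is the Weil restriction of a form of $F$ over $\C(B)$. Since $f$ has a section, the sum of the $k$ hyperplane classes extends to a line bundle $L$ on $X$, which is $f$-ample.

\begin{prop}\label{prop-split}
Let $c\in C$. Over an \'etale neighborhood of $c$, the variety $X$ is a fiber product $\prod_{b\in\vp^{-1}(c)}X^{b}$. Each $X^{b}$ is a smooth variety, flat and projective over the base with integral fibers. Its general fiber is the product of the factors belonging to $b$.
\end{prop}

\begin{proof}
Choose the neighborhood so that the points $b$ lie on different components of $B$ and all fibers other than $X_{c}$ are $F^{k}$. Write $L=\sum L_{b}$ accordingly.

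We show that $L_{b}$ is nef by the usual argument with unsplit families (cf. \cite{Occ06}). Let $A$ be a line bundle that is nef on a closed subset $Z\subset X_{c}$. Add to $Z$ all rational curves $\ell\subset X_{c}$ which meet it and satisfy $L.\ell=1$ and $A.\ell=0$. These curves form proper families, so the resulting set $Z'$ is closed. A curve in $Z'$ that is neither contained in $Z$ nor one of the $\ell$ lies in the image of a ruled surface, whose fibers are such $\ell$ and which has a section mapping into $Z$. On this surface $A$ is numerically a non-negative multiple of a fiber. Thus $A$ is nef on $Z'$.

Start from a point and iterate this operation with $A=L_{b}-L$. On the resulting set, $L_{b}=L+A$ is nef. Then iterate with $A=L_{b}$. We reach all of $X_{c}$: any two of its points are limits of points of $F^{k}$, and these are joined by a chain of lines of bounded length in which the factors belonging to $b$ are used first. Hence $L_{b}$ is nef.

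By the base point free theorem, $L_{b}$ is the pull-back of a relatively ample line bundle under a contraction $X\to X^{b}$ onto a normal variety. The fibers of $X^{b}$ are irreducible and generically reduced, hence integral. So $\prod X^{b}$ is flat with reduced fibers and smooth general fiber, and is therefore normal. The morphism $X\to\prod X^{b}$ is finite and birational, hence an isomorphism. Finally, $X^{b}$ is smooth because $X\to X^{b}$ is faithfully flat.
\end{proof}

\section{Norm divisors}

\subsection{The local setting}
In Sections~3--5, $X$ denotes the completion of one factor in Proposition~\ref{prop-split}, except when we deduce the main theorems. We fix the following notation.
\begin{itemize}
\item $R=\C[[t]]\subset R'=\C[[s]]$ with $s^{e}=t$, and $K\subset K'$ are the fraction fields. We put $s_{j}=\zeta^{j}s$ for $j\in\Z/e$, where $\zeta$ is a primitive $e$-th root of unity.
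\item $\ol K$ is an algebraic closure of $K'$, with valuation ring $\ol R$ and $\ord s=1$.
\item $X$ is a regular flat projective $R$-scheme with integral special fiber $X_{0}$. Its generic fiber is $\Res_{K'/K}F$, where $F$ now denotes a $K'$-form of our homogeneous space.
\item $X_{K'}=\prod F_{j}$, where the $F_{j}$ are the conjugates of $F=F_{0}$. The line bundle $L$ extending $\sum H_{j}$ is ample.
\item A point $w\in X(\ol K)$ has coordinates $w_{j}\in F_{j}$ and specialization $\ol w\in X_{0}$.
\end{itemize}
By Hensel's lemma, every smooth point of $X_{0}$ is the specialization of an $R$-point.

For a subvariety $S\subset X_{\ol K}$, its \emph{model} $\mc S$ is the normalization of its closure over a finite extension $R''$ of $R'$. We take $R''$ so large that the special fiber $\mc S_{0}$ is reduced. The push-forward of $[\mc S_{0}]$ to $X_{0}$ is the \emph{limit} of $S$.

\begin{lem}\label{lem-model}
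\leavevmode
\begin{enumerate}
\item If $(S,L)\simeq(\P^{m},\mc O(1))$, then $\mc S\simeq\P^{m}_{R''}$ for any $R''$ over which $S$ is defined.
\item If $(S,L)$ is a quadric threefold, then any two surfaces in $\mc S_{0}$ meet.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The special fiber of the normalized closure has degree one and no embedded points, so it is integral. It is $\P^{m}$ by semicontinuity and Theorem~\ref{thm-known}~(1).

(2) We have $h^{0}(\mc S_{0},L)\geq5$. If $\mc S_{0}$ is integral, it is a quadric in $\P^{4}$ and we are done. Otherwise it has two components $Y_{1},Y_{2}$ of degree one, which meet along a surface by Grothendieck's connectedness theorem. Up to a scalar, at most one section of $L|_{Y_{2}}$ vanishes on that surface. Hence $h^{0}(Y_{1},L)\geq4$, and likewise for $Y_{2}$. So $\mc S_{0}$ consists of two copies of $\P^{3}$ meeting in a plane. Every surface in $\mc S_{0}$ contains a curve of this plane.
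\end{proof}

\subsection{The basic inequality}
Let $D\in|H|$ be geometrically integral and defined over $K'$. Let $D_{j}\subset X_{K'}$ be the pull-back of its conjugate in $F_{j}$. The \emph{norm divisor} $\mc D\in|L|$ is the closure in $X$ of the divisor $\sum D_{j}$, which is defined and prime over $K$. We write $d$ for a local equation of $\mc D$ and set
\[U=X\setminus\mc D,\qquad \delta(w)=\ord d(w).\]
Thus $U$ is affine, and $\delta(w)=0$ if and only if $w\in U(\ol R)$.

Let $\mc N\subset\mc D$ be the non-normal locus. Since $\mc D$ is Cohen--Macaulay, $\mc N$ has pure codimension $2$ in $X$. The morphism $D_{0}\to\mc D_{K}$ is birational, so $s$ is a rational function on $\mc D$. Being integral over $R$, it is regular on $\mc D\setminus\mc N$. We denote this function, and any local lift of it to $X$, by $g$. Then
\begin{equation}\label{eq-g}
g^{e}\equiv t \pmod d,\qquad g|_{D_{j}}=s_{j}.
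\end{equation}

A \emph{$j$-line} is a line in $X_{\ol K}$ on which only the $j$-th coordinate varies.

\begin{lem}\label{lem-key}
\leavevmode
\begin{enumerate}
\item The limit of a $j$-line through a point of $U(\ol R)$ meets $\mc D$ in exactly one point, and $\mc D$ is regular there.
\item Let $I\subset\Z/e$, and let $S$ be a product of lines in $F_{j}$ for $j\in I$ and of points in the other factors. Assume that no component of the limit of $S$ lies in $\mc D$. If $w\in S(\ol K)$ and $\ol w\in\mc D\setminus\mc N$, then
\[\sum_{j\in I}\ord(g(w)-s_{j})\geq\delta(w).\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The model is $\P^{1}_{R''}$. The pull-back of $\mc D$ has degree one and does not contain the special fiber. Hence $d$ pulls back to a local coordinate, and so $d\notin\mathfrak m^{2}$ at the point in question.

(2) By assumption, the divisor of $d$ on $\mc S$ has no vertical component. It is therefore the sum of the closures of $S\cap D_{j}$ for $j\in I$. By (\ref{eq-g}) and normality, $\prod_{j\in I}(g-s_{j})/d$ is regular above $\ol w$.
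\end{proof}

We call the point in (1) the \emph{end} of the line.

\section{Proofs of Theorems~\ref{mainA} and \ref{mainC}~(1)}

\subsection{Limits of products of two lines}
Assume $e\geq2$, and suppose that $F\setminus D$ has a free $\mathbb G_{a}$-action whose orbit closures are lines. For $z\in U(\ol K)$, let $\ell_{j}(z)$ be the $j$-line through $z$ given by the conjugate action on $F_{j}$. For $i\neq j$, let $Q_{ij}(z)\simeq\P^{1}\times\P^{1}$ be the product surface containing $\ell_{i}(z)$ and $\ell_{j}(z)$.

Such an action exists for a suitable $D$. Indeed, $F$ has a $K'$-point and semisimple groups over $K'$ are quasi-split. So $F=G/P$, where $P$ corresponds to a Galois-invariant simple root $\alpha$. Let $D$ be the Schubert divisor and identify $F\setminus D$ with the opposite unipotent radical. Right multiplication by the root subgroup of $-\alpha$ has the required property. For $F=\P^{n}$, we may take any hyperplane $D$ and the translations toward any $K'$-point of $D$.

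\begin{prop}\label{prop-cone}
Let $z\in U(R)$, with $\ol z$ in a suitable dense open subset of $X_{0}$. Then the limits of the surfaces $Q_{ij}(z)$ are all equal to one integral surface $T$.
\end{prop}

\begin{proof}
Let $\partial_{j}$ be the derivation generating the action on the $j$-th factor. Rescale the action so that $\partial_{0}$ is regular on $U_{R'}$ and non-zero modulo $s$. Then
\[\partial_{j}=a_{0}+s_{j}a_{1}+\cdots+s_{j}^{e-1}a_{e-1},\]
where the $a_{i}$ are commuting locally nilpotent $R$-derivations of $\mc O(U)$, and $a_{0}\neq0$ modulo $t$. We require $a_{0}(\ol z)\neq0$.

The map $\xi\mapsto\exp(\xi\partial_{j})z$ is non-constant modulo $s$. Hence $\xi$ is an affine coordinate on the model $\P^{1}_{R'}$ of $\ell_{j}(z)$, and $\delta=\max(0,-\ord\xi)$ on this line. Set $b=(\partial_{1}-\partial_{0})/(s_{1}-s_{0})$, so that $b\equiv a_{1}$ modulo $s$.

\noindent\textbf{Step 1.} We show that $a_{0}(\ol z)$ and $a_{1}(\ol z)$ are linearly independent.

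Otherwise $b'=b-\rho\partial_{0}$ vanishes at $\ol z$ for some $\rho\in\C$. For each of finitely many generators $h$ of $\mc O(U)$, we then have $h(\exp(\xi b')z)-h(z)\in sR'[\xi]$. So $z'=\exp(\xi b')z$ still belongs to $U(\ol R)$ when $\ord\xi$ is negative and close to zero. The point
\[w=\exp\Bigl(\frac{\xi}{s_{1}-s_{0}}\,\partial_{1}\Bigr)z\]
lies on both $\ell_{1}(z)$ and $\ell_{0}(z')$, and $\delta(w)>1$. Lemma~\ref{lem-key} gives $\ord(g(w)-s_{j})>1$ for $j=0,1$. This contradicts $\ord(s_{1}-s_{0})=1$.

Let $T$ be the closure of the orbit of $\ol z$ under $a_{0}$ and $a_{1}$. This orbit is free. The derivations $\partial_{i}$ and $(\partial_{j}-\partial_{i})/(s_{j}-s_{i})$ reduce to $a_{0}$ and $a_{1}$, so $T$ is a component of the limit of every $Q_{ij}(z)$. These limits have degree $2$. It remains to prove that $L^{2}.T\geq2$.

\noindent\textbf{Step 2.} Put $\Psi(\xi,\nu)=\exp(\xi\partial_{0}+\nu b)z$. We study this family of $0$-lines at $\xi=\infty$.

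Take $m$ such that $m\mc D$ is very ample. Elements of $H^{0}(\mc O(m\mc D))$ pull back to polynomials of degree at most $m$ in $\xi$. For each $\nu\in\C$, one of them has degree exactly $m$ modulo $s$, because $a_{0}$ does not vanish on the orbit of $\ol z$. Hence $\Psi$ extends to a neighborhood of the special fiber of $\P^{1}\times\A^{1}_{R'}$, and $\Psi^{\ast}\mc D=\{\xi=\infty\}$.

Let $u=1/\xi$, and substitute $s=u\nu/(\zeta-1)$. Then $s_{1}-s_{0}=u\nu$ and $\xi\partial_{0}+\nu b=\xi\partial_{1}$. Thus $\Psi$ and the parametrization of $\ell_{1}(z)$ induce the same morphism $\Spec\C[[u,\nu]]\to X$. Setting $u=0$, we see that $\Psi$ contracts the curve $\Gamma=\{s=u=0\}$ to the end of $\ell_{1}(z)$.

By (\ref{eq-g}), the function $\mu=\Psi^{\ast}((g-s_{0})/d)$ belongs to $R'[[u,\nu]]$. On the model of $\ell_{1}(z)$, the function $\mu'=(g-s_{1})/d$ belongs to $R'[[u]]$, and $d=u\varepsilon$ for a unit $\varepsilon$. After the substitution we have
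\[\mu=\mu'+(s_{1}-s_{0})/d=\mu'+\nu/\varepsilon .\]
Setting $u=0$ again shows that $\mu|_{\Gamma}$ is not constant.

\noindent\textbf{Step 3.} Let $\wt T$ be the normalized closure of the image of $(\Psi,\nu)$ in $X_{0}\times\P^{1}$. The fibers of $\nu$ have $L$-degree one, so $\wt T\to\P^{1}$ is a $\P^{1}$-bundle. The pull-back of $\mc D$ is $\ol\Gamma+l\Phi$, where $\Phi$ is the fiber over $\nu=\infty$. Since $\ol\Gamma$ is contracted, $l=L^{2}.T$.

Suppose that $l=1$. By (\ref{eq-g}), $g$ vanishes on the reduced divisor $\ol\Gamma+\Phi$ near $\ol\Gamma$. So $\mu=g/d$ is regular along the complete curve $\ol\Gamma$, and hence constant on it. This contradicts Step~2.
\end{proof}

\begin{prop}\label{prop-e3}
We have $e\leq3$.
\end{prop}

\begin{proof}
Suppose that $e\geq4$. The cycle $\sum_{j}D_{j}\cap D_{j+1}$ is defined over $K$; let $\mc Z$ be its closure. Since $X$ is regular, $\mc O_{\mc Z}$ has a finite locally free resolution. So $\gamma=-c_{2}(\mc O_{\mc Z})$ is defined on $X$, and it restricts to $\sum H_{j}H_{j+1}$. Degrees of Chern classes are preserved by specialization \cite[Section~20.3]{Ful98}. Proposition~\ref{prop-cone} gives the contradiction
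\[1=\gamma.Q_{01}(z)=\gamma.T=\gamma.Q_{02}(z)=0.\qedhere\]
\end{proof}

\subsection{The case of projective space}

\begin{prop}\label{prop-std}
If $F=\P^{n}_{K'}$, then for suitable homogeneous coordinates on $F$, the identification of generic fibers extends to an isomorphism $X\simeq M_{e}$.
\end{prop}

\begin{proof}
The case $e=1$ is Lemma~\ref{lem-model}~(1), so let $e\in\{2,3\}$. Fix a hyperplane $D$ and a point $z\in U(R)$. The model of $\Pi=F_{0}\times\{(z_{1},\ldots,z_{e-1})\}$ is $\P^{n}_{R'}$. Hence there are affine coordinates $\xi=(\xi_{1},\ldots,\xi_{n})$ on $F\setminus D$, vanishing at $z_{0}$, such that
\[\delta=\max(0,-\ord\xi_{1},\ldots,-\ord\xi_{n})\quad\text{on }\Pi.\]
Set $y=s^{e-1}\xi$, and write $y=\sum_{i=0}^{e-1}s^{i}u_{i}$ with $u_{i}\in\mc O(U_{K})^{n}$. The $u_{i}$ are the coordinates of (\ref{eq-cell}).

\noindent\textbf{Step 1.} We show that the $u_{i}$ are regular on $U$.

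Take $z'\in U(R)$ with $\ol{z'}$ general. Let $\ell\subset F$ be the line through $z_{0}$ and $z'_{0}$, with conjugates $\ell_{j}\subset F_{j}$. Put
\[S=\{z'_{0}\}\times\prod_{j\neq0}\ell_{j},\qquad w=(z'_{0},z_{1},\ldots,z_{e-1}).\]
The limit of $S$ is irreducible. For $e=2$ this is clear. For $e=3$ it is Proposition~\ref{prop-cone}, applied to a hyperplane through $z_{0}$ and the translations toward $z_{0}$. This limit contains $\ol{z'}$, so it does not lie in $\mc D$.

The point $w$ lies on $S$ and on a $0$-line through $z$. Suppose that $\delta(w)>e-1$. Lemma~\ref{lem-key} for the $0$-line gives $\ol w\notin\mc N$ and $\ord(g(w)-s_{0})>1$. Hence $\ord(g(w)-s_{j})=1$ for $j\neq0$. The same lemma for $S$ now gives $\delta(w)\leq e-1$, a contradiction.

Thus $\delta(w)\leq e-1$, which means that $y(z'_{0})\in R'^{\,n}$. So the $u_{i}$ take integral values at every such $z'$, and they have no pole along $X_{0}$.

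\noindent\textbf{Step 2.} We show that $u=(u_{i})\colon U\to\A^{ne}_{R}$ is \'etale along $z$.

On $\Pi$ we have $\sum_{i}s_{j}^{i}u_{i}=0$ for $j\neq0$, and therefore $u_{i}=s^{e-1-i}\xi/e$. Let $V\subset(R^{n})^{e}$ be the image of the differential of $u$ at $z$. Then $V\otimes_{R}R'$ contains $(s^{e-1}v,\ldots,sv,v)$ for every $v\in\C^{n}$. Since $1,s,\ldots,s^{e-1}$ is a basis of $R'$ over $R$, it follows that $V=(R^{n})^{e}$.

Consequently $X_{0}$ dominates the special fiber of $M_{e}$. Both special fibers are integral, so $X\dashrightarrow M_{e}$ is an isomorphism in codimension one. It matches the ample line bundles $L$ and $\det\mc E$, and is therefore an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainC}~(1)]
The bound on the index follows from Propositions~\ref{prop-split} and \ref{prop-e3}. If $b$ is a ramification point, then $X^{b}$ has non-trivial monodromy around $c$, so its structure morphism has a critical point over $c$. The fiber product of two such morphisms is singular at a pair of critical points. Hence there is at most one such $b$.
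\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainA}]
By Tsen's theorem, the generic fiber is $\Res_{\C(B)/\C(C)}\P^{n}$. So $X\simeq M(\mc O_{B}^{n+1})$ over a dense open subset of $C$. Propositions~\ref{prop-split} and \ref{prop-std} provide a lattice at each of the remaining points of $B$. Let $\mc V$ be the modification of $\mc O_{B}^{n+1}$ by these lattices. Then $X\dashrightarrow M(\mc V)$ is an isomorphism over every completed local ring of $C$, hence an isomorphism.

Conversely, Lemma~\ref{lem-M} and the preceding proof show that $M(\mc V)$ is smooth exactly in the cases of Table~1. Its fibers are integral and its generic fiber has Picard number one, so $\rho(M(\mc V)/C)=1$. Its anticanonical class is relatively equivalent to $(n+1)\det\mc E$, which is relatively ample.
\end{proof}

\section{Proof of Theorem~\ref{mainC}~(2)}

We keep the local setting, with $e=2$. We assume that $F$ is geometrically neither a projective space nor $\Gad$, and derive a contradiction. Take $D$ smooth, so that $\mc N_{K'}=D_{0}\cap D_{1}$. For $z\in U(R)$, the \emph{leaves} through $z$ are
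\[\Pi_{0}(z)=F_{0}\times\{z_{1}\},\qquad\Pi_{1}(z)=\{z_{0}\}\times F_{1}.\]
They are disjoint from $\mc N$. The main point is that their limits are too.

\begin{prop}\label{prop-good}
The limit of a leaf $\Pi=\Pi_{j}(z)$ does not meet $\mc N$.
\end{prop}

\begin{proof}
Call a subvariety $S\subset\Pi_{\ol K}$ \emph{good} if its limit does not meet $\mc N$.

\noindent\textbf{Step 1.} The closure of the image of $S$ in $X$ has dimension $\dim S+1$, and it meets $\mc N$ only inside $X_{0}$. If $S$ is not good, Theorem~\ref{thm-known}~(2) shows that the preimage of $\mc N$ in $\mc S_{0}$ has dimension at least $\dim S-1$. Combining this with Lemmas~\ref{lem-key}~(1) and \ref{lem-model}, we obtain the following.
\begin{enumerate}
\item[(a)] Every line of $\Pi$ through $z$ is good.
\item[(b)] A plane containing a good line is good.
\item[(c)] A quadric threefold containing a good surface is good.
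\end{enumerate}

\noindent\textbf{Step 2.} We recall the geometry of lines on $\Pi_{\ol K}=G/P$, where $G$ is the connected automorphism group (see \cite[Section~4]{LM03}). Let $\alpha$ be the marked simple root. In the rest of this proof, lines are translates of the Schubert line. Any two points are joined by a chain of them.

The lines through a point $p$ form a product $\prod Z_{\beta}$, indexed by the neighbors $\beta$ of $\alpha$ in the Dynkin diagram. Here $Z_{\beta}$ is the homogeneous space given by deleting $\alpha$, taking the component containing $\beta$, and marking $\beta$. It is chain connected by translates of its Schubert curve. Each such curve sweeps out a cone with vertex $p$ of degree $-\langle\alpha,\beta^{\vee}\rangle$.

The degree $3$ occurs only for $\Gad$. The degree $2$ occurs only for $(B_{m},\alpha_{m-1})$, $(C_{m},\alpha_{m})$ and $(F_{4},\alpha_{2})$, and then for a single $\beta$. In these cases $Z_{\beta}$ is a projective space. Moreover, each cone of degree $2$ is the tangent hyperplane section at $p$ of a quadric threefold in $G/P$, given by the subdiagram $\{\alpha,\beta\}$. All other cones are planes.

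\noindent\textbf{Step 3.} Suppose that all lines through $p$ are good, and let $p'$ lie on such a line $\ell$. We claim that all lines through $p'$ are good.

First, let $\ell'$ be a line through $p'$ that differs from $\ell$ only in a factor $Z_{\beta}$ of degree $2$. Then $\ell$ and $\ell'$ lie in a common quadric threefold. Its tangent hyperplane section at $p$ is a union of good lines, so $\ell'$ is good by (c). Every other line through $p'$ is reached from $\ell$, or from such an $\ell'$, by a chain of plane pencils. It is good by (b).

By (a) and the claim, all lines are good. They cover $\Pi_{\ol K}$, so $\Pi$ is good.
\end{proof}

The limit of a leaf may have components inside $\mc D$. Nevertheless, the basic inequality holds on it.

\begin{lem}\label{lem-leaf}
If $w\in\Pi_{j}(z)$ and $\delta(w)>0$, then $\ord(g(w)-s_{j})\geq\delta(w)$.
\end{lem}

\begin{proof}
Let $\mc P$ be the model of the leaf and $\mc D_{\mc P}$ the pull-back of $\mc D$. By Proposition~\ref{prop-good}, $g$ defines a global function on the scheme $\mc D_{\mc P}$.

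The module $H^{1}(\mc P,L^{-1})$ is torsion, by Kodaira vanishing on $F$. The submodule killed by a uniformizer is a quotient of $H^{0}(\mc P_{0},L^{-1})$, which is zero because $\mc P_{0}$ is reduced. So $H^{1}(\mc P,L^{-1})=0$, and every function on $\mc D_{\mc P}$ comes from $R''$. Restricting to the generic fiber shows that $g=s_{j}$ on $\mc D_{\mc P}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainC}~(2)]
For $z,z'\in U(R)$, the point $w=(z_{0},z'_{1})$ lies on $\Pi_{1}(z)$ and on $\Pi_{0}(z')$. Lemma~\ref{lem-leaf} gives
\begin{equation}\label{eq-upper}
\delta(w)\leq\ord(s_{0}-s_{1})=1.
\end{equation}

Regard $H^{0}(F,\mc O(D))$ as a space of functions on $U_{K'}$ through the projection to $F_{0}$. Let $y=(y_{0},\ldots,y_{N})$ be an $R'$-basis of the lattice of functions that are regular on $U_{R'}$. Write $y=u+sv$ with $u,v\in\mc O(U)^{N+1}$. The components of $u$ are linearly independent on $X_{0}$. The conjugate $y^{\ast}=u-sv$ is pulled back from $F_{1}$.

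The variety $F$ is cut out by quadrics and is not a projective space. So there is a symmetric bilinear form $q+sq'$ that vanishes on $(y,y)$, with $q,q'$ defined over $R$ and $q\neq0$ modulo $t$. The Galois-invariant part of this relation shows that $t$ divides $q(u,u)$. Hence
\[h=q(y,y^{\ast})/t=q(u,u)/t-q(v,v)\]
is regular on $U$. It has at most a simple pole along $\mc D$.

By the linear independence of the components of $u$, we can choose $z$ and $z'$ such that $q(u(\ol z),u(\ol{z'}))\neq0$. Then $\ord h(w)=-2$, and so $\delta(w)\geq2$. This contradicts (\ref{eq-upper}).
\end{proof}

\section{Proof of Theorem~\ref{mainD}}

\subsection{A degeneration of $F\times F$}
We construct the singular fiber by a $2$-ray game. The use of linear syzygies in Step~4 follows Hulek, Katz and Schreyer \cite{HKS92} and Vermeire \cite{Ver01}.

\begin{thm}\label{thm-const}
Let $F\subset\P^{N}$ be a Fano manifold of dimension $n=2r-1$ with $-K_{F}=rH$, where $H$ is the hyperplane class and $r\geq2$. Assume the following.
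\begin{enumerate}
\item[(i)] The ideal of $F$ is generated by quadrics, and their syzygies are generated by linear ones.
\item[(ii)] $F$ contains no surface of degree at most $2$.
\item[(iii)] The Hilbert scheme of lines on $F$ is smooth of pure dimension $n+r-3$.
\item[(iv)] Two general points of $F$ lie on a smooth conic in $F$.
\end{enumerate}
Then there is a smooth variety $X$, flat and projective over $\A^{1}_{t}$ with integral fibers, whose generic fiber is $\Res_{\C(\sqrt t)/\C(t)}F$.
\end{thm}

\begin{proof}
Positivity and numerical equivalence are understood over $\A^{1}_{t}$.

\noindent\textbf{Step 1.} The involution $(y,y',s)\mapsto(y',y,-s)$ of $F\times F\times\A^{1}_{s}$ has fixed locus $\Delta\times\{0\}$. After blowing up this locus it becomes a reflection, so the quotient $W$ is smooth. The fiber of $W$ over $t=s^{2}=0$ is $E+2\Sigma$, where $E$ is a $\P^{n}$-bundle over $F$ and $\Sigma=\Hilb^{2}F$.

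Let $L_{0}$ be the descent of $H\boxtimes H$ to $W$, and put $L_{i}=L_{0}+i\Sigma$. The ramification formula gives
\begin{equation}\label{eq-K}
-K_{W}\equiv rL_{0}+(n-1)\Sigma=2L_{1}+(r-2)L_{2}.
\end{equation}
We will contract $\Sigma$.

\noindent\textbf{Step 2.} Symmetric bilinear forms in $y,y'$ generate $L_{0}$. An alternating form divided by $s$ is a section of $L_{1}$. On $\Sigma$, these sections define the secant morphism $\sigma$ to the Grassmannian of lines in $\P^{N}$. Hence $L_{1}$ is globally generated.

A curve on which $L_{0}$ is trivial lies in a fiber of $E\to F$, where $\Sigma$ restricts to a hyperplane. It follows that the $L_{1}$-trivial curves are the curves in $\Sigma$ contracted by $\sigma$. By (i), these are the curves in the planes $\Sym^{2}\ell$, for lines $\ell\subset F$. By (iii), the union $\Lambda$ of these planes is smooth of codimension $r+1$ in $W$.

Let $q_{1},\ldots,q_{m}$ be a basis of the quadrics containing $F$. The polarization $q_{i}(y,y')$ vanishes doubly along $\Delta$, so $q_{i}(y,y')/s^{2}$ is a section of $L_{2}$. At a point $\eta\in\Sigma$, this section is, up to a unit, the ratio of $q_{i}|_{\sigma(\eta)}$ to the equation of $\eta$ in the line $\sigma(\eta)$. So the common zero scheme of these sections in $\Sigma$ is $\Lambda$. Together with the sections of $L_{1}=L_{2}-\Sigma$, they generate $\mc I_{\Lambda}\otimes L_{2}$.

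\noindent\textbf{Step 3.} On a plane $\Sym^{2}\ell$ we have $L_{0}=\mc O(1)$, $L_{1}=\mc O$ and $L_{2}=\mc O(-1)$. By (\ref{eq-K}), the normal bundle of $\Lambda$ has degree $-(r+1)$ there. Its dual twisted by $\mc O(-1)$ is globally generated of degree zero, hence trivial. So the normal bundle restricts to $\mc O(-1)^{r+1}$.

Let $\Theta$ be the exceptional divisor of the blow-up of $\Lambda$. It is a $\P^{2}\times\P^{r}$-bundle over the scheme of lines. The divisors $L_{1}$ and $L_{2}-\Theta$ are globally generated, and their sum contracts exactly the planes $\P^{2}\times\{\mathrm{pt}\}$. The target $W^{+}$ of this contraction is smooth, by Theorem~\ref{thm-known}~(3) with $A=-\Theta$.

The map $W\dashrightarrow W^{+}$ is an isomorphism in codimension one, and we keep the notation $L_{1}$, $L_{2}$ and $\Sigma$ for the transforms. On $W^{+}$, both $L_{i}$ are globally generated and $L_{1}+L_{2}$ is ample. The relations $\Sigma=L_{2}-L_{1}$ and (\ref{eq-K}) still hold. The maps $\sigma$ and $\psi=(q_{1}:\cdots:q_{m})$ are now both morphisms on $\Sigma$.

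\noindent\textbf{Step 4.} Let $c\colon W^{+}\to X$ be the contraction defined by $L_{2}$. Then $L_{1}$ is $c$-ample and $K_{W^{+}}+2L_{1}$ is numerically $c$-trivial. Contracted curves are negative on $\Sigma$, so they lie in fibers of $\psi$. We bound the dimension of these fibers.

For $a=(a_{1}:\cdots:a_{m})$, let $P_{a}\subset\P^{N}$ be the linear subspace defined by the forms $\sum a_{i}l_{i}$, where $\sum l_{i}q_{i}=0$ runs over the linear syzygies. We have $\sigma(\eta)\subset P_{\psi(\eta)}$ for general $\eta\in\Sigma$, and hence for all $\eta$.

By (i), the Koszul syzygies are combinations of linear ones. Therefore all the quadrics $a_{i}q_{j}-a_{j}q_{i}$ vanish on $P_{a}$. So $P_{a}\cap F$ is either $P_{a}$ or a quadric hypersurface in it, and (ii) gives $\dim P_{a}\leq2$. The morphism $\sigma$ is finite on $\psi^{-1}(a)$ and maps it into the space of lines in $P_{a}$. Thus all fibers of $c$ have dimension at most $2$, and $X$ is smooth by Theorem~\ref{thm-known}~(3).

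Finally, $\psi$ is constant on the symmetric square of a smooth conic in $F$, because all the $q_{i}$ are proportional on its plane. By (iv), $c$ contracts $\Sigma$. So the special fiber of $X$ is the transform of $E$, with multiplicity one.
\end{proof}

\subsection{The two examples}

\begin{lem}\label{lem-ex}
The variety $\Gad$ and the quintic del Pezzo threefold satisfy the assumptions of Theorem~\ref{thm-const}.
\end{lem}

\begin{proof}
For $\Gad$ we have $(n,r)=(5,3)$.

(i) This variety is arithmetically Cohen--Macaulay. A very general linear section of dimension two is a K3 surface of genus $10$ whose Picard group is generated by $H$ \cite{Muk88}. Voisin \cite{Voi02} proved that the Koszul group $K_{p,1}$ vanishes for such a surface of genus $2p$. By duality, the first three steps of the resolution of the ideal are therefore linear.

(ii) and (iii) Since the marked root is long, the lines form a single orbit of $G_{2}$, of dimension $5$ \cite[Section~4]{LM03}. They are free, which gives (iii). The points and lines form the building of type $G_{2}$, a generalized hexagon. It contains no triangle and no quadrangle, so $\Gad$ contains no plane and no smooth quadric surface. The lines through a point sweep out the cone over a twisted cubic, so there is no quadric cone either.

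(iv) Two general points are spanned by opposite long root vectors. The nilpotent elements of the $\mathfrak{sl}_{2}$ that they generate give the required conic.

For the quintic del Pezzo threefold we have $(n,r)=(3,2)$. It is a linear section of $\Gr(2,5)$, and the Pfaffian resolution gives (i). The degree of every surface in it is divisible by $5$, and its Hilbert scheme of lines is $\P^{2}$. Two general points lie in a common $\Gr(2,4)$, which cuts out a smooth conic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainD}]
Away from the branch points, take the Weil restriction of $F\times B$. Over the completion of $C$ at a branch point, take the product of $F^{k-2}$ with the model given by Theorem~\ref{thm-const} and Lemma~\ref{lem-ex}.

For large $m$, each of these local models is the closure of its generic fiber in the projective space of a lattice of sections of $\mc O(m,\ldots,m)$. The lattices glue to a vector bundle on $C$, so the models glue to a projective variety $X\to C$. This variety is smooth and its fibers are integral. Its generic fiber is a Fano variety of Picard number one, because $B$ is connected. Hence $X\to C$ is a Mori fibration, with associated covering $B\to C$.
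\end{proof}

\end{document}
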